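# Potential Theory on Stable Minimal Immersions: Necks, Hardy Structures and Minimal Growth

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. 𝒮-Structures on θ-Stable Hypersurfaces
3. Minimal Growth in 𝒮-Spaces
4. Borderline Cases

## 1 Introduction

This paper concerns positive solutions of Schrödinger equations on singular minimal hypersurfaces that grow as slowly as possible towards the singular set. Lohkamp's main result in [L3, Theorem 3] says that this minimal growth passes to tangent cones, provided the hypersurface is an (almost) area minimizer and the operator is natural and 𝒮-adapted. Area minimality enters through the 𝒮-uniformity of the regular part [L2], which rests on the isoperimetric inequality of Bombieri and Giusti [BG].

We remove area minimality, embeddedness and naturality. In their place we ask, up to lower order terms, for
$$\int|\nabla f|^2\ \ge\ \theta\int |A|^2f^2\qquad\text{with some }\theta>\tfrac{n-2}{n}.$$
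Stability is the case $\theta=1$, so min-max hypersurfaces are included. Our result covers arbitrary convergent sequences, and in this form it is sharp twice over. It fails for $\theta=\frac{n-2}n$, and it fails for operators that are merely nonnegative.

The obstacle is the possibility of necks. If two large sheets are joined through a tiny region of high curvature, a solution can flow from one to the other and develop a pole in the limit. The closest earlier work on this point is due to Wang [W, Section 3]. He proved a multiplicity one theorem for *embedded stable* hypersurfaces and deduced Neumann–Sobolev and Harnack inequalities from it. For immersions multiplicity one is false: Edelen and Minter [EM] construct stable immersions that wind several times around their tangent cone.

We exclude necks by an intrinsic iteration that alternates harmonic replacement and truncation. It is a local, quantitative counterpart of the one-end theorems of Cao, Shen and Zhu [CSZ] and of Cheng and Zhou [CZ], and it borrows their use of the Bochner formula.

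### 1.1 Basic Concepts and Notations

Let $n\ge3$, and let $\iota:H^n\to M^{n+1}$ be a minimal immersion of a connected manifold into a complete one, with second fundamental form $A$. In contrast to [L3], $H$ denotes only the regular part. We write $d$ for the intrinsic distance, $\overline H$ for the completion and $\Sigma=\overline H\setminus H$ for the singular set. Balls $B_r(x)\subset H$ are intrinsic, balls $B^M_r(y)$ are ambient, and $|E|$ is the volume of $E$.

**Hypersurfaces.** For $\theta>0$, $\Lambda\ge1$ and $\rho\in(0,\infty]$, the class $\mathcal I(\theta,\Lambda,\rho)$ is defined by three conditions. Euclidean hyperplanes are left out.

- **(I1)** $M$ has injectivity radius $\ge\rho$, $|Rm|\le\rho^{-2}$ and $|\nabla Rm|\le\rho^{-3}$. Moreover $|\iota^{-1}(B^M_r(y))|\le\Lambda r^n$ for all $y$ and all $r\le\rho$.
- **(I2)** $\iota$ is proper over $M\setminus Z$, for a closed set $Z$ of Hausdorff dimension $\le n-4$ (empty if $n=3$). Near each point of $\Sigma$, $|A|$ is unbounded.
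- **(I3)** $\int|\nabla f|^2\ge\int(\theta|A|^2-\Lambda\rho^{-2})f^2$ for all $x$ and all $f\in C_c^\infty(B_\rho(x))$.

The second half of (I2) is the usual convention that removable singularities have been filled in. The **𝒮-distance** of $H$ is
$$\delta(x)=\sup\{r\le\rho:\ |A|\le 1/r\text{ on }B_r(x)\}.$$
It is positive and 1-Lipschitz, and $\delta\le d(\cdot,\Sigma)$. Apart from the cap $\rho$, its reciprocal is the metric 𝒮-transform $\langle A\rangle_1$ of [L2].

**𝒮-spaces.** Let $(X^n,g)$ be a connected Riemannian manifold, $\Sigma=\overline X\setminus X$, and let $\delta>0$ be a 1-Lipschitz function on $X$. We call $X$ an **𝒮-space** with constants $K\ge2$ and $r_0\in(0,\infty]$ if the following hold.

- **(U1)** Each $x$ is the centre of a $K$-bi-Lipschitz chart defined on a Euclidean ball of radius $\delta(x)/K$.
- **(U2)** $|B_r(x)|\le Kr^n$ for $r\le r_0$.
- **(U3)** Points $x,y$ with $d(x,y)<r_0$ are joined by a curve of length $\le Kd(x,y)$ such that each of its points $z$ has arc length distance $\le K\delta(z)$ from the nearer endpoint.

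Condition (U3) is Lohkamp's 𝒮-uniformity. By [L2], his almost minimizers are 𝒮-spaces, with $\delta$ a multiple of $1/\langle A\rangle$. The constants are uniform for Euclidean minimizers and along the blow-ups of a fixed hypersurface.

**Operators.** Let $L=-\Delta+V$ with $V$ measurable, and let $Q(f)=\int|\nabla f|^2+Vf^2$. For $\lambda>0$ we call $L$ **$(a,\lambda)$-adapted** on a ball $B$ if
$$|V|\le a\,\delta^{-2}\ \text{ on }B,\qquad Q(f)\ge\lambda\int\delta^{-2}f^2\quad\text{for }f\in C_c^\infty(B).$$
Solutions, subsolutions and supersolutions are weak ones.

A positive solution $u$ on $B_R(x)$ is **$L$-vanishing** there if the following holds. Every $p\in\Sigma$ with $d(x,p)<R$ has a neighbourhood $U$ in $\overline X$ and a positive supersolution $w$ on $U\cap X$ such that $u/w\to0$ at all points of $U\cap\Sigma$. This is the notion of minimal growth along an open part of $\Sigma$ used in [An, L1, L3]. Nothing is required at infinity.

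**Limits.** We write $(X_i,x_i)\to(X,x)$ if $X$ is connected, $\delta^{-2}g$ is complete, and there are embeddings $\Phi_i$ of an exhaustion of $X$ into $X_i$ such that
$$\Phi_i(x)=x_i,\qquad \Phi_i^*g_i\to g,\qquad \delta_i\circ\Phi_i\to\delta\quad\text{locally uniformly}.$$
The $\Phi_i$ play the role of the **ID**-maps of [L3].

Hypersurfaces in $\mathcal I(\theta,\Lambda,\rho_i)$ have bounded geometry at scale $\delta_i$. Hence they subconverge whenever $\delta_i(x_i)$ stays between two positive constants. **Blow-ups** at $p\in\Sigma$ are the limits of rescalings $(\tau_i\cdot H,x_i)$ with $\tau_i\to\infty$ and $x_i\to p$. Tangent cones arise when $\tau_id(x_i,p)$ stays bounded. Suitable base points exist by Lemma 2.3(iii).

### 1.2 Statement of Results

We begin with the geometry. In Theorems 1 and 2, $H\in\mathcal I(\theta,\Lambda,\rho)$ with $\theta>\frac{n-2}n$, and the constants depend only on $n,\theta,\Lambda$.

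**Theorem 1 (𝒮-Uniformity, see Ch. 2.4).** *$H$ is an 𝒮-space with constants $K$ and $r_0=\rho/K$. Moreover, for $r\le\rho/C$ and $f\in C^1(H)$,*
$$\inf_{m\in\mathbb R}\int_{B_r(x)}|f-m|\le Cr\int_{B_{Cr}(x)}|\nabla f|.$$

The next result extends the Hardy inequality of [L3, Theorem 1] and supplies adapted operators.

**Theorem 2 (Hardy Structures, see Ch. 2.4).** *For $f\in C_c^\infty(B_{r_0}(x))$ we have*
$$\int\delta^{-2}f^2\le C\int|\nabla f|^2.$$
*If $b<\theta$ and $V_0$ is bounded, then $-\Delta-b|A|^2+V_0$ is adapted on a ball around each point of $\overline H$. This includes the Laplacian and the conformal Laplacian.*

Our main result is the following.

**Theorem 3 (Minimal Growth and Limits, see Ch. 3.3).** *Let $(X_i,x_i)\to(X,x)$, where $X_i\in\mathcal I(\theta,\Lambda,\rho_i)$ with $\theta>\frac{n-2}n$ and $\inf\rho_i>0$. More generally, the $X_i$ may be 𝒮-spaces with common constants. Let $R_i\to R\in(0,\infty]$. On $B_{R_i}(x_i)$, let $L_i=-\Delta+V_i$ be $(a,\lambda)$-adapted, and let $u_i$ be an $L_i$-vanishing solution with $u_i(x_i)=1$.*

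*Then, along a subsequence, $V_i\circ\Phi_i\to V$ locally weak-\* and $u_i\circ\Phi_i\to u$ locally uniformly on $B_R(x)$. On this ball $L=-\Delta+V$ is $(a,\lambda)$-adapted and $u$ is $L$-vanishing.*

*If $R=\infty$ and $r_0(X_i)\to\infty$, as for blow-ups, then $u$ is the only $L$-vanishing solution on $X$ up to multiples.*

**Remark.** 1. The theorem contains [L3, Theorem 3]. For a natural operator, $V$ is the potential that the operator assigns to the limit.

2\. It applies to every two-sided minimal immersion of finite area and finite Morse index in a closed manifold, subject to (I2). Indeed, (I1) follows from the monotonicity formula. Small balls are stable, since otherwise there would be infinitely many disjoint unstable annuli.

3\. For stable hypersurfaces, $\mathcal H^{n-2}(Z)=0$ already implies the dimension bound in (I2). This is due to Schoen and Simon [SS] for embeddings and to Minter and Xiao [MX] for Euclidean immersions.

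4\. Unstable singularities occur as well. The cone over $S^2\times S^3$ in $\mathbb R^7$ satisfies (I3) with $\theta=4/5>2/3$. □

Theorem 3 comes from a uniform estimate with the optimal range of weights.

**Theorem 4 (Growth Estimates, see Ch. 3.1 and 3.2).** *Let $X$ be an 𝒮-space, $K'=20K^2$ and $K'r<r_0$. Let $L$ be $(a,\lambda)$-adapted on $B_{K'r}(x)$, and let $u,v$ be $L$-vanishing there. For $0\le\beta<\sqrt\lambda$,*
$$\int_{B_r(x)}\Big(\frac r\delta\Big)^{2+2\beta}u^2\le C\Big(1+\frac r{\delta(x)}\Big)^{2N}r^n\,u(x)^2,\tag{1.1}$$
$$\sup_{B_r(x)}u/v\le C\inf_{B_r(x)}u/v,\tag{1.2}$$
*where $C$ and $N$ depend only on $n,K,a,\lambda,\beta$.*

*Conversely, let $L$ be adapted on a ball $B$ of radius $<r_0$. Then every positive solution with $\int_B\delta^{-2}u^2<\infty$ is $L$-vanishing on $B$.*

For almost minimizers, (1.2) was obtained in [L1] from Ancona's theory [An]. Our proof is direct.

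One would like to have Theorem 3 at the endpoint values of its parameters. This is impossible.

**Theorem 5 (Sharpness, see Ch. 4).**

1. *For each $n\ge3$, Theorem 3 fails in $\mathcal I(\frac{n-2}n,\Lambda,\infty)$, already for $L=-\Delta$.*
2. *Theorem 3 fails for $\lambda=0$. It fails for a natural operator on a sequence of area minimizers. With a general potential, it fails for blow-ups at the tip of the Simons cone.*
3. *Estimate (1.1) fails for $\beta=\sqrt\lambda$.*

**Remark.** Two questions are not settled here. The first is whether part 1 has an example consisting of blow-ups of a single hypersurface. The second is whether the conclusion of Theorem 3 holds for the Jacobi operator when that operator is not known to be adapted. By [HS, Theorem 3.2], a regular minimizing cone that is strictly stable but not strictly minimizing would yield a counterexample. We do not know whether such cones exist. □

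## 2 𝒮-Structures on θ-Stable Hypersurfaces

In this chapter $H\in\mathcal I(\theta,\Lambda,\rho)$ with $\theta>\frac{n-2}n$. We fix
$$\tfrac{n-2}n<\alpha<\min\{\theta,\tfrac{n-1}n\},\qquad q=\tfrac{\alpha n}{n-1}<1,\qquad 2^*=\tfrac{2n}{n-2}.$$
Constants $c,C>0$ depend only on $n,\theta,\Lambda$.

By the Sobolev inequality of Michael–Simon and Hoffman–Spruck [HoS] and by (I1), there is $r_1=c\rho\le\rho/20$ such that
$$\|f\|_{2^*}^2\le C\int|\nabla f|^2\qquad\text{for }f\in C_c^\infty(B_{20r_1}(x)).\tag{2.1}$$
We consider radii $r\le r_1$ and scale to $r=1$ in the proofs. Then $\rho\ge20$, and (2.1) and (I3) hold on balls of radius 20.

We twice use the standard iteration lemma. If $Y_{j+1}\le Cb^jY_j^{1+\gamma}$ with $b>1$ and $\gamma>0$, and $Y_0$ is small enough, then $Y_j\le b^{-j/\gamma}Y_0$.

### 2.1 Cut-offs and Subsolutions

**Lemma 2.1 (Cut-offs).** *Let $E\subset H$ be bounded and $0\le s<1$. Let $F\ge1$ satisfy*
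$$\int_{E\cap\iota^{-1}(B^M_t(y))}F\le C'\,t^{n-2}\tag{2.2}$$
*for some $C'$, all $y$ and all small $t$. Then there are Lipschitz functions $\zeta_j:H\to[0,1]$ with $\zeta_j\to1$ a.e., such that $E\cap\operatorname{supp}\zeta_j$ is relatively compact in $H$ and $\int_E|\nabla\zeta_j|^2F^s\to0$.*

**Proof.** Since $n-2-2s>n-4$, we can cover $Z\cap\overline{\iota(E)}$ by finitely many balls $B^M_{t_k}(y_k)$ with $\sum t_k^{n-2-2s}<1/j$. Let $\chi_k$ vanish on the $k$-th ball and equal 1 outside its double, with $|\nabla\chi_k|\le1/t_k$. Put $\zeta_j=\min_k\chi_k\circ\iota$. Relative compactness follows from (I2). Hölder's inequality gives
$$\int_E|\nabla\zeta_j|^2F^s\le C''\sum_k t_k^{-2}\,t_k^{(n-2)s}\,t_k^{n(1-s)}\le C''/j .$$
Finally $|\{\zeta_j\ne1\}|\to0$, and we pass to a subsequence. □

Taking $F=1$, we see that (2.1) and (I3) extend to bounded $W^{1,2}$-functions that vanish outside a smaller ball, even if their support reaches $\Sigma$. In particular, for $r\le10r_1$,
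$$\int_{B_r(x)}|A|^2\le Cr^{n-2},\qquad cr^n\le|B_r(x)|\le\Lambda r^n.\tag{2.3}$$
For the lower bound, put $m(s)=s^{-n}|B_s(x)|$ and apply (2.1) to $(s-d(x,\cdot))_+$. This gives $m(s/2)\le Cm(s)^{n/(n-2)}$. If $m(r)$ were small, then $m(2^{-j}r)\to0$, which is impossible at a smooth point.

Now test (I3) with the product $\phi$ of an intrinsic and an ambient cut-off. This shows that $F=1+|A|^2$ satisfies (2.2) on balls of radius 10. If $h$ is bounded and harmonic on a ball, testing $\Delta h=0$ with $h\phi^2$ shows that $F=1+|\nabla h|^2$ satisfies (2.2) on every smaller ball.

The number $\frac{n-2}n$ matters because it is the threshold for two different differential inequalities at once.

**Lemma 2.2 (Two Subsolutions).** *Let $h$ be bounded and harmonic on $B_s(x)$, where $s\le10$, and let $0<\varepsilon\le1$. Let $w$ be one of the functions*
$$(1+|A|^2)^{\alpha/2},\qquad(\varepsilon+|\nabla h|^2)^{q/2}.$$
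*For $k\ge0$ and any Lipschitz function $\eta$ vanishing outside a smaller ball,*
$$\|\eta(w-k)_+\|_{2^*}^2+\int|A|^2\eta^2(w-k)_+^2\le C\int_{\{w>k\}}\Big((|\nabla\eta|^2+\eta^2)w^2+k^2|A|^2\eta^2\Big).$$

**Proof.** We first show that in both cases
$$\Delta w\ge-(\alpha|A|^2+C)\,w.\tag{2.4}$$

Simons' inequality in the form [SSY, (1.34)] says that for every $\sigma<2/n$, where $A\neq0$,
$$|A|\Delta|A|\ge\sigma|\nabla|A||^2-|A|^4-C_\sigma(1+|A|^2).$$
Take $\sigma=1-\alpha<2/n$ and $v=(1+|A|^2)^{1/2}$. Since $|\nabla v|\le|\nabla|A||$, we get
$$v\Delta v\ge(1-\alpha)|\nabla v|^2-(|A|^2+C)v^2 .$$
This is also true at zeros of $A$, which are minima of $v$. It gives (2.4) for $v^\alpha$.

The Gauss equation gives $Ric_H\ge-\frac{n-1}n|A|^2-C$. Use Bochner's formula and the Kato inequality $|\nabla^2h|^2\ge\frac n{n-1}|\nabla|\nabla h||^2$. For $v=(\varepsilon+|\nabla h|^2)^{1/2}$ they yield
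$$v\Delta v\ge\tfrac1{n-1}|\nabla v|^2-(\tfrac{n-1}n|A|^2+C)v^2 .$$
Since $q>\frac{n-2}{n-1}$, this gives (2.4) for $v^q$.

Now put $z=(w-k)_+$ and $\alpha'=(\alpha+\theta)/2$. For compactly supported $\phi$, (2.4) implies
$$\int|\nabla(\phi z)|^2\le\int|\nabla\phi|^2z^2+\int(\alpha|A|^2+C)\phi^2zw .$$
On $\{w>k\}$ we have $\alpha zw\le\alpha'z^2+Ck^2$. As $\alpha'<\theta$, (I3) absorbs the term $\alpha'\int|A|^2\phi^2z^2$. Then (2.1) and (I3) give the assertion with $\phi$ in place of $\eta$.

Finally take $\phi=\zeta_j\eta$. We have $w^2\le F^\alpha$ or $w^2\le F^q$ for the functions $F$ above. So the terms containing $\nabla\zeta_j$ tend to zero by Lemma 2.1, and Fatou's lemma finishes the proof. □

### 2.2 Curvature Estimates

Part (i) below is an intrinsic version of the ε-regularity theorems of Bellettini [Be] and of Hong, Li and Wang [HLW]. Its proof follows their De Giorgi iteration.

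**Lemma 2.3 (Size of the Thin Part).** *There is $\varepsilon_0>0$ such that the following hold for $r\le r_1$.*

(i) *If $\int_{B_{2r}(x)}|A|^2\le\varepsilon_0r^{n-2}$, then $\delta(x)\ge r/27$.*

(ii) *$\int_{B_{4r}(x)}|A|^{2+2\alpha}\le Cr^{n-2-2\alpha}$, and $|B_{3r}(x)\cap\{\delta<tr\}|\le Ct^{2+2\alpha}r^n$ for all $t>0$.*

(iii) *$B_r(x)$ contains a point where $\delta\ge cr$.*

**Proof.** Let $w=(1+|A|^2)^{\alpha/2}$.

(i) Put $k_j=3-2^{-j}$, $s_j=1+2^{-j}$ and $I_j=\int_{B_{s_j}}(w-k_j)_+^{2^*}$. Both $w^2$ and $|A|^2$ are at most $w^{2/\alpha}$, so Lemma 2.2 gives
$$I_{j+1}^{(n-2)/n}\le C4^j\int_{B_{s_j}\cap\{w>k_{j+1}\}}w^{2/\alpha}.$$
For $j=0$ the right side is at most $C\int_{B_2}|A|^2$, so $I_1$ is small. On $\{w>k_{j+1}\}$ we have $w\le3\cdot2^{j+1}(w-k_j)$, and also $2/\alpha<2^*$. Hence $I_{j+1}\le Cb^jI_j^{n/(n-2)}$ for some $b>1$, and $I_j\to0$. Thus $|A|\le3^{1/\alpha}\le27$ on $B_1$.

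(ii) The first estimate follows from Lemma 2.2 with $k=0$ and from (2.3). For the second we may assume $t\le1/100$. If $y\in B_3$ and $\delta(y)<t$, then (i) and Hölder's inequality give
$$\int_{B_{54t}(y)}|A|^{2+2\alpha}\ge ct^{n-2-2\alpha}.$$
So a maximal $108t$-separated set of such points has at most $Ct^{2+2\alpha-n}$ elements. The balls of radius $108t$ around them cover $B_3\cap\{\delta<t\}$.

(iii) Compare (ii), for small $t$, with the lower volume bound in (2.3). □

### 2.3 Exclusion of Necks

A neck would carry a function that passes from 0 to 1 at little cost. We measure the cost of $f\in W^{1,2}(B_s)$ with $0\le f\le1$ by
$$Y(f,s)=\int_{B_s}|\nabla f|^2+|B_s\cap\{0<f<1\}|,\qquad B_s=B_s(x).$$

**Proposition 2.4 (No Necks).** *In the scaling above, there is $\varepsilon_1>0$ with the following property. If $Y(f,3)\le\varepsilon_1$, then for some $e\in\{0,1\}$,*
$$\int_{B_2}|f-e|\le C\,Y(f,3).$$

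**Proof. Step 1 (improving $f$).** Let $2\le s'<s\le3$ and $\sigma=s-s'$, and assume $Y=Y(f,s)\le1$. Let $h$ minimize the Dirichlet integral in $f+W_0^{1,2}(B_s)$, where $W_0^{1,2}$ is the closure of $C_c^\infty$. Then $h$ is harmonic, $0\le h\le1$, and
$$\int|\nabla h|^2+\int|\nabla(h-f)|^2\le Y.$$
We put
$$\tilde f=\min\{1,(3h-1)_+\},\qquad T=B_{s'}\cap\{0<\tilde f<1\}=B_{s'}\cap\{\tfrac13<h<\tfrac23\}.$$

By (2.1),
$$|\{|h-f|\ge\tfrac16\}|\le CY^{n/(n-2)}.\tag{2.5}$$
Let $\eta$ equal 1 on $B_{s'}$ and vanish outside $B_{(s+s')/2}$, with $|\nabla\eta|\le2/\sigma$. The function $\eta\min\{f,1-f\}$ has Dirichlet integral at most $C\sigma^{-2}Y$. So (2.1) gives
$$|B_{s'}\cap\{\tfrac16<f<\tfrac56\}|\le C(\sigma^{-2}Y)^{n/(n-2)}.$$
The set $T$ lies in the union of the two sets just estimated. Hence
$$|T|\le C(\sigma^{-2}Y)^{n/(n-2)}.$$

Next let $\nu=2^*q$, and note that $\nu>2$. Lemma 2.2, with $k=0$ and $\varepsilon\to0$, gives
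$$\|\nabla h\|_{L^\nu(B_{s'})}^{2q}\le C\sigma^{-2}\int_{B_s}|\nabla h|^{2q}\le C\sigma^{-2}Y^q .$$
Therefore
$$\int_{B_{s'}}|\nabla\tilde f|^2=9\int_T|\nabla h|^2\le C\sigma^{-2/q}\,Y\,|T|^{1-2/\nu}.$$
Altogether there are constants $\gamma,\kappa>0$ with
$$Y(\tilde f,s')\le C\sigma^{-\kappa}Y^{1+\gamma}.\tag{2.6}$$

Finally, $\tilde f=f$ wherever $f\in\{0,1\}$ and $|h-f|<\frac16$. With (2.5) this yields
$$\int_{B_{s'}}|\tilde f-f|\le CY.\tag{2.7}$$

**Step 2 (iteration).** Put $s_j=2+2^{-j}$ and $f_0=f$, and let $f_{j+1}=\tilde f_j$ on $B_{s_{j+1}}$. If $\varepsilon_1$ is small, (2.6) shows that $Y_j=Y(f_j,s_j)$ satisfies $Y_j\le2^{-j\kappa/\gamma}Y_0$.

By (2.7), the $f_j$ converge in $L^1(B_2)$ to some $f_\infty$ with $\int_{B_2}|f-f_\infty|\le CY_0$. Since $Y_j\to0$, the limit has zero gradient and $f_\infty(1-f_\infty)=0$. The intrinsic ball $B_2$ is connected, so $f_\infty\equiv0$ or $f_\infty\equiv1$. □

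**Corollary 2.5 (Thick Curves).** *For each $\varepsilon\in(0,1]$ there is $\tau>0$, depending only on $\varepsilon,n,\theta,\Lambda$, with the following property. Suppose $d(x,y)\le r\le r_1$ and $\delta(x),\delta(y)\ge\varepsilon r$. Then $x$ and $y$ are joined by a curve of length $\le r/\tau$ along which $\delta\ge\tau r$.*

**Proof.** Let $t\le\varepsilon/4$, and let $U$ be the component of $B_3(x)\cap\{\delta>t\}$ containing $x$. Define $f=\min\{1,\delta/t-1\}$ on $U$ and $f=0$ on the rest of $B_3(x)$. This function is locally Lipschitz. By Lemma 2.3(ii),
$$Y(f,3)\le(1+t^{-2})\,|B_3\cap\{\delta<2t\}|\le Ct^{2\alpha}.$$
We have $f=1$ on $B_{\varepsilon/2}(x)$. If $y\notin U$, then $f=0$ on $B_{\varepsilon/2}(y)$. Proposition 2.4 and (2.3) would then give $c\varepsilon^n\le Ct^{2\alpha}$ for all small $t$. So $y\in U$ once $t$ is small in terms of $\varepsilon$.

By (2.3), a maximal $t/4$-separated subset of $U$ has at most $Ct^{-n}$ points. Since $U$ is connected, the $t/4$-balls around these points contain a chain from $x$ to $y$. Joining consecutive centres gives a curve of length $\le Ct^{1-n}$ in $\{\delta\ge t/2\}$. □

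### 2.4 𝒮-Uniformity and Hardy Inequalities

**Proof of Theorem 1.** On $B_{\delta(x)}(x)$ we have $|A|\le1/\delta(x)$, and this ball does not reach $\Sigma$. Hence a ball of comparable radius is a graph of small slope, which gives (U1). Property (U2) is part of (I1).

For (U3), let $r=d(x,y)\le r_1/3$ and $t_k=2^{-k}r$. By Lemma 2.3(iii) we can choose $x_k\in B_{t_k}(x)$ with $\delta(x_k)\ge ct_k$. We take $x_k=x$ as soon as $t_k\le\delta(x)$. Choose $y_k$ near $y$ in the same way.

Use Corollary 2.5 to join $x_{k+1}$ to $x_k$, $x_0$ to $y_0$, and $y_k$ to $y_{k+1}$. The pieces with index $k$ have length $\le Ct_k$, and $\delta\ge ct_k$ along them. Summing the geometric series proves (U3).

For the Poincaré inequality we record a chaining estimate. Consider a curve of length $\le t/\tau$ along which $\delta\ge\tau t$. Let $U\subset U'$ be its neighbourhoods of radii $c\tau t$ and $\tau t/2$. Let $m$ be the mean of $f$ over the ball of radius $c\tau t$ around its initial point. The Euclidean Poincaré inequality in a chain of overlapping charts gives
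$$\int_U|f-m|^l\le C(\tau)\,t^l\int_{U'}|\nabla f|^l,\qquad l=1,2.\tag{2.8}$$

Fix $y_0\in B_r(x)$ with $\delta(y_0)\ge cr$. For $y\in B_r(x)$, choose points $y_k\to y$, $k\ge1$, as above. Let $m_k$ be the mean of $f$ over $B_{c't_k}(y_k)$, for a small fixed $c'$. By (2.8),
$$|m_k-m_{k+1}|\le Ct_k^{1-n}\int_{B_{Ct_k}(y)}|\nabla f| .$$
Summing over $k$ gives
$$|f(y)-m_0|\le C\int_{B_{Cr}(x)}d(y,z)^{1-n}|\nabla f(z)|\,dz .$$
Now integrate in $y$ and use (U2). □

**Proof of Theorem 2.** As in [L3, Ch. 2], we prove a local estimate and sum it over a controlled cover.

Let $t=\delta(x)\le c\rho$ and $r=28t$. By Lemma 2.3(i), $\int_{B_{2r}(x)}|A|^2>\varepsilon_0r^{n-2}$. By Lemma 2.3(ii) and Hölder's inequality, the set $\{\delta<\tau r\}$ contributes at most $C\tau^{2\alpha}r^{n-2}$ to this integral. So for a fixed small $\tau$, the set $E=B_{2r}(x)\cap\{\delta\ge\tau r\}$ satisfies
$$\int_E|A|^2\ge ct^{n-2},\qquad |A|\le C/t\ \text{ on }E .$$

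Cover $E\cup B_{t/2}(x)$ by boundedly many small balls, and join $x$ to their centres by Corollary 2.5. Put $E'=B_{Ct}(x)\cap\{\delta\ge t/C\}$. Then (2.8) gives a number $m$ with
$$\int_{E\cup B_{t/2}(x)}|f-m|^2\le Ct^2\int_{E'}|\nabla f|^2 .$$
It follows that
$$m^2t^{n-2}\le C\int_E|A|^2m^2\le C\int_{E'}\big(|\nabla f|^2+|A|^2f^2\big),$$
and hence
$$\int_{B_{t/2}(x)}\delta^{-2}f^2\le C\int_{E'}\big(|\nabla f|^2+|A|^2f^2\big).$$

By Vitali's lemma, $\operatorname{supp}f\cap\{\delta\le c\rho\}$ is covered by balls $B_{\delta(x_j)/2}(x_j)$ whose concentric fifths are disjoint. If $z\in E_j'$, then $\delta(x_j)$ is comparable to $\delta(z)$ and $d(z,x_j)\le C\delta(z)$. By (2.3), the sets $E'_j$ therefore have bounded overlap. Summing, we obtain for all $f\in C_c^\infty(H)$
$$\int\delta^{-2}f^2\le C\int\big(|\nabla f|^2+(|A|^2+\rho^{-2})f^2\big).$$

If $f$ is supported in a ball of radius $r\le r_1$, then (2.1) gives $\int f^2\le Cr^2\int|\nabla f|^2$. Together with (I3), this proves the Hardy inequality.

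The same two facts show, for $L=-\Delta-b|A|^2+V_0$, that
$$Q(f)\ge(1-b_+/\theta-C'r^2)\int|\nabla f|^2,$$
where $C'$ may also depend on $b$, $\rho$ and $V_0$. Since $|A|\le1/\delta$, $L$ is adapted on small balls. By the Gauss equation, the conformal Laplacian has this form with $b=\frac{n-2}{4(n-1)}<\theta$. □

## 3 Minimal Growth in 𝒮-Spaces

From here on we use only (U1)–(U3). Constants depend on $n,K,a,\lambda,\beta$. We start with three consequences of the axioms.

First, on balls $B_{c\delta(x)}(x)$ the Harnack inequality, the Hölder estimate and the local bound for subsolutions hold with uniform constants [GT, Ch. 8]. Also $\delta\to0$ at $\Sigma$.

Second, closed balls of radius $<r_0$ in $\overline X$ are compact. Their parts $\{\delta\ge t\}$ are totally bounded by (U1) and (U2). By (U3), the remaining points lie uniformly close to such parts as $t\to0$.

Third, let $u>0$ solve $Lu=0$ on $B_{2Kr}(x)$, where $r<r_0$. Then for $y\in B_r(x)$,
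$$\max\Big\{\frac{u(y)}{u(x)},\frac{u(x)}{u(y)}\Big\}\le C\Big(1+\frac r{\delta(x)}\Big)^N\Big(1+\frac r{\delta(y)}\Big)^N\tag{3.1}$$
for some integer $N$. To see this, take the curve from (U3). On its first half, at arc length $s$,
$$\delta\ge\max\{\delta(x)-s,\ s/K\}\ge\frac{\delta(x)+s}{2K+1},$$
and likewise on the second half. So the curve is covered by $C\big(1+\log(1+r/\delta(x))+\log(1+r/\delta(y))\big)$ Harnack balls.

### 3.1 The Energy of $L$-Vanishing Solutions

Let $\zeta_t=\min\{1,(\delta/t-1)_+\}$. Its gradient is supported in $\{\delta\le2t\}$ and is bounded by $2/\delta$.

**Lemma 3.1 (Caccioppoli Inequality).** *Let $L$ be $(a,\lambda)$-adapted on a ball, and let $z\ge0$ be a subsolution there. Let $\phi$ be Lipschitz and vanish outside a smaller concentric ball $B$ of radius $<r_0$. If $\int_B\delta^{-2}z^2<\infty$, then*
$$\lambda\int\delta^{-2}\phi^2z^2\le\int|\nabla\phi|^2z^2 .$$

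**Proof.** For compactly supported $\phi$, testing with $\phi^2z$ gives $Q(\phi z)\le\int|\nabla\phi|^2z^2$. In general, apply this to $\zeta_t\phi$. The error tends to zero because $\int_{B\cap\{\delta\le2t\}}\delta^{-2}z^2\to0$. □

**Proof of (1.1).** We use weights in the manner of Agmon [Ag]. Scale to $r=1$ and put $P=(1+1/\delta(x))^Nu(x)$.

**Step 1.** Let $u$ be any positive solution on $B_{4K}(x)$, with $L$ adapted there. We claim that every subsolution $z$ with $0\le z\le u$ and $\int_{B_2}\delta^{-2}z^2<\infty$ satisfies
$$\int_{B_1}\delta^{-2-2\beta}z^2\le CP^2.\tag{3.2}$$
If $\delta(x)\ge2$, this follows from (3.1). Otherwise $\delta\le4$ on $B_2$, and (3.1) gives $z\le CP\delta^{-N}$ there. For $s>0$ put
$$\varrho=(2-d(x,\cdot))_+,\qquad m=N+\beta+2,\qquad\phi=\varrho^m\max\{\delta,s\}^{-\beta}.$$
Then $|\nabla\phi|\le(\beta/\delta+m/\varrho)\phi$. Fix $\tau>0$ with $\lambda':=(\beta+m\tau)^2<\lambda$.

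On $\{\delta\le\tau\varrho\}$ we have $|\nabla\phi|^2\le\lambda'\delta^{-2}\phi^2$. On the rest of $B_2$ we have $\varrho<\delta/\tau$, so
$$|\nabla\phi|\,z\le CP\,\varrho^{m-1}\delta^{-N-\beta-1}\le CP .$$
Lemma 3.1 now gives $(\lambda-\lambda')\int\delta^{-2}\phi^2z^2\le CP^2$. Letting $s\to0$ proves (3.2).

**Step 2.** Now let $u$ be $L$-vanishing, and let $p,U,w$ be as in the definition. Choose a small ball $B_{r'}(x')$ with $d(x',p)<r'$ whose $4K$-fold enlargement has closure in $U$.

For $\varepsilon>0$, the subsolution $z=(u-\varepsilon w)_+$ vanishes near $\Sigma$. By compactness it vanishes on $B_{2r'}(x')\cap\{\delta<t\}$ for some $t>0$. So (3.2) applies on this ball. Letting $\varepsilon\to0$ shows that $\delta^{-2}u^2$ is integrable near $p$.

By compactness again, $\int_{B_2(x)}\delta^{-2}u^2<\infty$. Thus (3.2) applies to $z=u$. □

**Proof of the converse in Theorem 4.** Let $\mathcal D$ be the completion of $C_c^\infty(B)$ under $Q^{1/2}$. By adaptedness, $Q(f)$ is comparable to $\int|\nabla f|^2+\delta^{-2}f^2$. So $\mathcal D$ is a Hilbert space of $W^{1,2}_{loc}$-functions.

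Let $B'$ be a smaller concentric ball, and let $\eta\ge0$ be a cut-off in $B$ that equals 1 on $B'$. For $s<t$,
$$Q\big((\zeta_s-\zeta_t)\eta u\big)=\int|\nabla((\zeta_s-\zeta_t)\eta)|^2u^2\le C(\eta)\int_{B\cap\{\delta\le2t\}}(1+\delta^{-2})u^2 .$$
Hence $f_t=(1-\zeta_t)\eta u$ lies in $\mathcal D$, and $Q(f_t)\to0$ as $t\to0$.

Choose $t_k\downarrow0$ with $Q(f_{t_k})\le4^{-k}$. Let $w_k$ be the element of least norm in the closed convex set $\{f\in\mathcal D: f\ge f_{t_k}\}$. It is a nonnegative supersolution with $Q(w_k)\le4^{-k}$. So $w=u+\sum_{k\ge1} w_k$ is a positive supersolution, and $w\ge ku$ on $B'\cap\{\delta<t_k\}$. Thus $u/w\to0$ along $\Sigma$ in $B'$. □

### 3.2 Boundary Harnack Inequalities

The following argument adapts the box method of Bass and Burdzy [BB] and Aikawa [Ai]. Lemma 3.1 takes the place of harmonic measure estimates.

**Proof of (1.2).** Decreasing $r$ without changing the ball, we may assume that some $y\in B_r(x)$ has $d(x,y)\ge r/2$. The midpoint $x'$ of the curve from (U3) has $\delta(x')\ge r/(4K)$, and $B_r(x)\subset B_{2Kr}(x')$. We replace $(x,r)$ by $(x',2Kr)$ and rescale. We may thus assume $r=1$, $\delta(x)\ge c$ and $u(x)=v(x)=1$, with all hypotheses valid on $B_{8K}(x)$.

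By symmetry it suffices to show $u\le Cv$ on $B_1$. From (3.2) at radius 2 and from (3.1),
$$\int_{B_2}\delta^{-2}u^2\le C,\qquad v\ge c\min\{\delta,1\}^N\ \text{ on }B_2 .$$
Put
$$t_j=4^{-j},\qquad s_j=1+2^{-j},\qquad D_j=B_{s_j}\cap\{\delta\ge t_j\},\qquad m_j=\sup_{D_j}u/v,$$
with $m_j=0$ if $D_j$ is empty. By (3.1), $m_0\le C$.

Fix $j$. The subsolution $z=(u-m_jv)_+\le u$ vanishes on $D_j$. Let $\varrho=(s_j-d(x,\cdot))_+$ and $I_k=\int_{B_{s_j}}\delta^{-2}\varrho^{2k}z^2$. Lemma 3.1 with $\phi=\varrho^k$ gives $\lambda I_k\le k^2t_j^2I_{k-1}$. Hence $I_k\le C_kt_j^{2k}$.

If $y\in D_{j+1}\setminus D_j$, then $t_j/4\le\delta(y)<t_j$, and $\varrho\ge2^{-j-2}$ on $B_{ct_j}(y)$. The local bound for subsolutions yields
$$z(y)^2\le Ct_j^{2-n}\,4^{k(j+2)}I_k\le C_k\,t_j^{2-n+k}.$$
Taking $k=n+2N$, we get $z(y)\le Ct_j^{1+N}\le Ct_jv(y)$. Thus $m_{j+1}\le m_j+Ct_j$, and the $m_j$ are bounded. Every point of $B_1$ lies in $D_j$ for large $j$. □

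**Corollary 3.2 (Uniqueness).** *If $r_0=\infty$ and $L$ is adapted on $X$, then any two $L$-vanishing solutions on $X$ are proportional.*

**Proof.** Let $m=\inf_Xu/v$. If $u-mv\not\equiv0$, it is a positive $L$-vanishing solution whose quotient by $v$ has infimum 0. By (1.2) with $r\to\infty$, the supremum of this quotient is 0 as well. This is a contradiction. □

### 3.3 Passage to the Limit

**Proof of Theorem 3.** By Theorem 1, the $X_i$ are in any case 𝒮-spaces with common constants. Transporting curves by $\Phi_i$ shows that, locally uniformly,
$$\limsup d_i(\Phi_iy,\Phi_iy')\le d(y,y').\tag{3.3}$$
So each compact subset of $B_r(y)$ is eventually mapped into $B_r(\Phi_iy)$.

**Step 1: $X$ is an 𝒮-space.** Conditions (U1) and (U2) pass to the limit, possibly with a larger $K$. For (U3), let $d(y,y')<r_0$, and join $\Phi_iy$ to $\Phi_iy'$ by curves as in (U3). Their lengths are bounded by (3.3), and $\delta_i$ is bounded below along them. So their lengths in $\delta_i^{-2}g_i$ are bounded.

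Since $\delta^{-2}g$ is complete, these curves lie in the $\Phi_i$-image of a fixed compact set. A subsequence converges to a curve with the required properties.

**Step 2: the limit solution.** The $V_i\circ\Phi_i$ are locally uniformly bounded. The ball $B_R(x)$ is connected, and $u_i(x_i)=1$. So the interior Harnack, Hölder and energy estimates give limits $V$ and $u>0$ with $Lu=0$. Both adaptedness inequalities pass to the limit.

**Step 3: minimal growth.** Let $p\in\overline X\setminus X$ with $d(x,p)<R$. Choose $r>0$ with $K'r<r_0$ and $d(x,p)+(K'+1)r<R$. Choose $y\in X$ with $d(y,p)<r$.

By (3.3), $B_{K'r}(\Phi_iy)\subset B_{R_i}(x_i)$ for large $i$. The numbers $\delta_i(\Phi_iy)$ and $u_i(\Phi_iy)$ have finite positive limits. So (1.1) bounds
$$\int_{B_r(\Phi_iy)}\delta_i^{-2}u_i^2$$
independently of $i$. By Fatou's lemma, $\int_{B_r(y)}\delta^{-2}u^2<\infty$. By the converse in Theorem 4, $u$ is $L$-vanishing on $B_r(y)$, and $d(y,p)<r$.

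If $r_0(X_i)\to\infty$, Step 1 gives $r_0(X)=\infty$. The uniqueness statement is then Corollary 3.2. □

**Remark 3.3.** Suppose that a blow-up $X$ is a cone, and that $\delta$ and $V$ are homogeneous of degrees $1$ and $-2$. Uniqueness forces $u=r^{\alpha_+}\psi(\omega)$, as in [L3, Theorem 4]. Estimate (1.1) adds the bound $\alpha_+\ge-\frac{n-2}2+\sqrt\lambda$. □

## 4 Borderline Cases

We now prove Theorem 5. On a minimal hypersurface in $\mathbb R^{n+1}$,
$$\Delta|x|^{-s}\le-s(n-2-s)|x|^{-s-2}\qquad(s\ge0).$$
So $|x|^{2-n}$ is superharmonic. The case $s=\frac{n-2}2$ gives
$$\int|\nabla f|^2\ge\tfrac{(n-2)^2}4\int|x|^{-2}f^2.\tag{4.1}$$
Below, $\mathbf C\subset\mathbb R^8$ is the regular part of the Simons cone, for which $n=7$.

### 4.1 The Stability Threshold

The catenoid $\mathcal K\subset\mathbb R^{n+1}$ satisfies $\int|\nabla f|^2\ge\frac{n-2}n\int|A|^2f^2$ by [TZ]. So it lies in $\mathcal I(\frac{n-2}n,\Lambda,\infty)$. Since $|A|$ decays like $|x|^{-n}$, we have $\delta(x)/|x|\to1$ at infinity. By (4.1), $-\Delta$ is adapted on $\mathcal K$ and on all its rescalings, with the same constants.

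Let $T=\sup_{\mathcal K}|x_{n+1}|$, which is finite for $n\ge3$. The function $u=x_{n+1}+T$ is positive and harmonic. It is $L$-vanishing because $\Sigma=\emptyset$. On the lower end it is asymptotic to a positive multiple of $|x|^{2-n}$.

Take base points of norm 1 on the lower end of $i^{-1}\mathcal K$. The limit is $\mathbb R^n\setminus\{0\}$ with $\delta=|x|$, and the normalized solutions converge to $|x|^{2-n}$. This function violates (1.1) at the origin, so it is not $L$-vanishing. This proves part 1. □

### 4.2 Nonnegative Operators

**A natural operator.** Let $S$ be a smooth $O(4)\times O(4)$-invariant area minimizer that lies on one side of $\mathbf C$ and is smoothly asymptotic to it [BDG, HS]. Along its singular orbit $S^3\times\{0\}$, symmetry and minimality show that no principal curvature vanishes. On a cone, in contrast, $\det A=0$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes near 0, such that
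$$W=\chi\big((\det A)^2/|A|^{2n}\big)\,|A|^2$$
is not identically zero on $S$. We put $W=0$ where $A=0$. This potential is natural and satisfies $0\le W\le\delta^{-2}$. It vanishes on $\mathbf C$ and has compact support on $S$.

By the Sobolev inequality and Rellich's theorem,
$$t_*=\inf\frac{\int_S|\nabla f|^2}{\int_SWf^2}$$
is positive and is attained by a function $u>0$ in $L^{2^*}(S)$. Thus $L=-\Delta-t_*W$ is nonnegative and $Lu=0$. The solution $u$ is $L$-vanishing because $S$ is smooth.

Outside a compact set $u$ is harmonic, so it tends to 0 at infinity. For large $R$, the maximum principle gives
$$u(y)\le\big(\max_{|x|=R}u\big)\,(R/|y|)^{n-2}\qquad\text{for }|y|\ge R .$$
Now $i^{-1}S\to\mathbf C$, and $L=-\Delta$ on $\mathbf C$. Every normalized limit of $u$ is $O(|x|^{2-n})$ at infinity, so it is not constant. But constants are $L$-vanishing on $\mathbf C$, with $w=|x|^{2-n}$. By Corollary 3.2, the limit is not $L$-vanishing.

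**Blow-ups at a fixed point.** On $\mathbf C$ put $r=|x|$ and $t=-\log r$. Choose a smooth $\varphi:\mathbb R\to[0,n-2]$ with bounded derivative. We require that $\varphi=n-2$ on the intervals $[k^3-k,\,k^3+k]$, $k\ge2$, and that $\varphi=0$ outside their 1-neighbourhoods. Put
$$u=\exp\int_0^t\varphi,\qquad V=\frac{\Delta u}u=r^{-2}\big(\varphi'+\varphi^2-(n-2)\varphi\big).$$
Then $|V|\le a\delta^{-2}$ for some $a$. The operator $L=-\Delta+V$ is nonnegative, because it has the positive solution $u$.

We have $\int_0^t\varphi=O(t^{2/3})$. So the second solution $w=u\int_r^1u^{-2}s^{1-n}\,ds$ satisfies $u/w\to0$ at the tip, and $u$ is $L$-vanishing. Blow up at the scales $r=e^{-k^3}$. The potentials converge to 0 and the normalized solutions converge to $r^{2-n}$, which is not $L$-vanishing. This proves part 2. □

### 4.3 The Growth Exponent

The cone $\mathbf C$ with $\delta=|x|$ is an 𝒮-space. By (4.1), the operator with potential
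$$V=\big(\lambda-\tfrac{(n-2)^2}4\big)|x|^{-2}$$
is adapted with constant $\lambda$. It has the solutions $u_\pm=|x|^{-\frac{n-2}2\pm\sqrt\lambda}$. Since $u_+/u_-\to0$ at the tip, $u_+$ is $L$-vanishing. The integral of $\delta^{-2-2\beta}u_+^2$ near the tip is a multiple of
$$\int_0^1r^{2(\sqrt\lambda-\beta)-1}\,dr,$$
which diverges for $\beta=\sqrt\lambda$. This proves part 3. □
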